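\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mall}{m_{\mathrm{all}}}
\newcommand{\mone}{m_{\mathrm{one}}}
\newcommand{\xh}[1]{\hat x^{(#1)}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
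\DeclareMathOperator{\tail}{tail}
\allowdisplaybreaks

\title{Binary Iterative Hard Thresholding Is Optimal up to Constant Factors\\ for Gaussian 1-Bit Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1-bit compressed sensing, a $k$-sparse unit vector in $\R^n$ is to be estimated from the signs of $m$ linear measurements. Matsumoto and Mazumdar proved that normalized \emph{binary iterative hard thresholding} (BIHT) reaches error $\eps$ from $k/\eps$ Gaussian measurements, up to logarithmic factors.

We determine these factors. With probability $1-\rho$, BIHT recovers all $k$-sparse unit vectors from $O\big((k\log\frac{en}{k\eps}+\log\frac1\rho)/\eps\big)$ Gaussian measurements, at the same speed of convergence as before. This saves a factor $\sqrt{\log(1/\eps)}$. For one fixed vector, $O\big((k\log\frac{en}{k}+\log\frac1\rho)/\eps\big)$ measurements suffice. We prove that both bounds are tight: no decoder, efficient or not, succeeds with fewer Gaussian measurements by more than a constant factor. If a $\tau$ fraction of the signs is flipped adversarially, BIHT with a trimming step has error $O(\eps+\tau)$, which is also optimal. Finally, with a smaller step size and $O(k)$ retained coordinates, the same numbers of measurements suffice for every isotropic log-concave measurement distribution, without dithering.
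\end{abstract}

\section{Introduction}

One-bit compressed sensing, introduced by Boufounos and Baraniuk \cite{BB08}, asks for an estimate of a $k$-sparse unit vector $x\in\R^n$ given a matrix $A\in\R^{m\times n}$ and the bits
\[
b=\sgn(Ax).
\]
A guarantee is \emph{uniform} if a single draw of $A$ works for all $x$ at once. Throughout, $\eps$ is the target Euclidean error and $\rho$ is the failure probability.

Jacques, Laska, Boufounos and Baraniuk \cite{JLBB13} showed that every matrix needs $\Omega(k/\eps)$ rows. They also showed that with $O(\frac k\eps\log\frac n\eps)$ Gaussian rows, any sparse unit vector with the right signs is $\eps$-close to $x$. Their argument gives no efficient way to find such a vector, and the first efficient method with a guarantee, a linear program \cite{PV13}, used a number of rows proportional to $\eps^{-5}$. As a practical decoder, \cite{JLBB13} proposed binary iterative hard thresholding (BIHT), which alternates a subgradient step with a projection onto sparse vectors. Friedlander, Jeong, Plan and Y{\i}lmaz \cite{FJPY21} obtained the right power of $\eps$ for its normalized version, and Matsumoto and Mazumdar \cite{MM24} obtained the right powers of both $k$ and $\eps$.

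To state their result, put
\begin{equation}\label{eq:m}
\mall(k,\eps)=\frac{k\log\frac{en}{k\eps}+\log\frac1\rho}{\eps},
\qquad
\mone(k,\eps)=\frac{k\log\frac{en}{k}+\log\frac1\rho}{\eps}.
\end{equation}
The main theorem of \cite{MM24} says that the $t$-th iterate has error at most $2^{2^{-t}}\eps^{1-2^{-t}}$, uniformly in $x$, once the number of Gaussian measurements is of order
\begin{equation}\label{eq:old}
\mall(k,\eps)\sqrt{\log(2e/\eps)}.
\end{equation}
The order $\mall$ itself was stated in \cite{MM24r}, which built on an early version of \cite{MM24}. That statement was later corrected to \eqref{eq:old}; see \cite{MMu26}. To our knowledge \eqref{eq:old} is the best bound with a standing proof, and it was not known which of its logarithms are needed. Whether the theory extends to non-Gaussian matrices is raised as a question in \cite[Section 5]{MM24}.

\subsection{Our Contribution and Techniques}

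We prove the following results.
\begin{enumerate}
\item \emph{Upper bounds.} The conclusion of \cite{MM24} holds, for the same algorithm, with $O(\mall)$ measurements. For a fixed signal, $O(\mone)$ measurements suffice (Theorem~\ref{thm:main}).
\item \emph{Matching lower bounds.} With a Gaussian matrix, every decoder needs $\Omega(\mall)$ measurements for uniform recovery and $\Omega(\mone)$ for a fixed signal (Theorem~\ref{thm:lower}). The term $\frac k\eps\log\frac1\eps$ is therefore exactly the cost of uniformity.
\item \emph{Stability without logarithmic loss.} A $\tau$ fraction of adversarial sign flips adds $O(\tau)$ to the error, compared with $\tau\sqrt{\log(1/\tau)}$ in \cite{MM24r,MMu26}. For this the algorithm is told an upper bound on the number of flips, and discards that many measurements in each step. A deviation $\varsigma$ from exact sparsity adds $O(\varsigma)$, compared with $\varsigma\log(1/\varsigma)$ in \cite{CM26}. This needs no change to the algorithm (Corollary~\ref{cor:stable}).
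\item \emph{Non-Gaussian measurements.} Both upper bounds hold for all isotropic log-concave rows, with $O(\log(1/\eps))$ iterations in place of $O(\log\log(1/\eps))$ (Theorem~\ref{thm:regular}).
\end{enumerate}

As in \cite{FJPY21,MM24}, convergence is deduced from a \emph{restricted approximate invertibility condition} (RAIC), a uniform bound on the distance between the BIHT update and its mean. The loss in \eqref{eq:old} arises for pairs of nearby vectors. There, \cite{MM24} first bounds the number of measurements on which the two vectors disagree, using \cite{OR15}, and then takes a union bound over all sets of measurements of that size.

We never count these measurements. A row $a$ can separate $u$ from a vector at distance $r$ only if $|\ip au|/r$ is at most the projection of $a$ on some sparse direction. We show that the contribution of such rows is therefore dominated by a sum of hinge functions
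\begin{equation}\label{eq:hingeintro}
w\longmapsto\big(|\ip aw|-\lambda-|\ip au|/r\big)_+ .
\end{equation}
Unlike the sign function, \eqref{eq:hingeintro} is convex in $w$. Its supremum over sparse directions is thus controlled by a net of \emph{constant} radius, and no logarithm is lost. Convexity also handles signals that are not exactly sparse, and the offset $\lambda$ handles sign flips. The argument uses only bounds on three-dimensional marginals of $a$, so rotational invariance is not needed.

For the lower bound, the new point is the term $\frac k\eps\log\frac1\eps$. We show by a second moment argument that with fewer rows, some arc of length about $4\eps$ is missed by all $m$ hyperplanes.

\subsection{Other Related Works}

Chen and Yuan \cite{CY24} extend the rate $\tilde O(k/m)$ to other signal structures and quantizers. They allow sub-Gaussian rows when random thresholds (dither) are added, as do Dirksen and Mendelson \cite{DM21}; their application to undithered signs is for Gaussian rows. Mazumdar and Mukherjee \cite{MMu26} analyze BIHT without normalization, and Chen and Maleki \cite{CM26} treat signals that are not exactly sparse. Chen, Mazumdar and Yuan \cite{CMY26} prove lower bounds, tight up to logarithms, for signals in $\ell_q$ balls. For arbitrary matrices, the lower bound $\Omega(k\log\frac nk+\frac k\eps)$ appears in \cite{ABK17}.

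Recovering a fixed signal is the problem of learning a halfspace. In the dense case $k=n$, the order $\mone$ is known \cite{Long95,Long03,BL13}. Localization methods \cite{ABL17,ABHZ16,SZ21} learn a fixed, possibly sparse, halfspace under log-concave distributions with error linear in the noise rate. They draw fresh samples in each round, and their sample bounds carry further logarithmic or polynomial factors.

Several of our ingredients are borrowed. The trimming rule is that of adaptive outlier pursuit, due to Yan, Yang and Osher \cite{YYO12}. Keeping more than $k$ coordinates to offset a constant condition number is an idea from \cite{JTK14}; see also \cite{SL18}. Our distributional assumption is modeled on that of \cite{DKTZ20}. The second moment computation is similar in spirit to those for symmetric perceptrons \cite{APZ19}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and describes the algorithm. Section~\ref{sec:main} states the results, including the invertibility theorem on which the upper bounds rest. Section~\ref{sec:proof} derives convergence from that theorem, and Section~\ref{sec:outlook} lists open problems. Appendices~\ref{app:raic} and~\ref{app:conc} prove the invertibility theorem, and Appendix~\ref{app:lower} proves the lower bounds.

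\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Definitions}

Throughout, $n\ge2$ and $1\le k\le s\le n$. Here $k$ is the sparsity of the signal and $s$ is the number of coordinates kept by the algorithm; for Gaussian matrices $s=k$. Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $\sgn(0)=1$. We write $\cS_s$ for the set of $s$-sparse unit vectors, and $z_J$ for the vector $z$ with its entries outside $J$ set to zero. The hard thresholding map $\T_s$ keeps $s$ entries of largest magnitude, with ties broken arbitrarily. Put
\[
D=s\log(en/s),\qquad \cW=\{w\in\R^n:\ \|w\|\le1,\ |\supp w|\le 3s\}.
\]
Note that $D\ge s$ and $\binom ns\le e^D$. We use two norms:
\[
\|z\|_*=\sup_{w\in\cW}\ip wz,\qquad \|v\|_\circ=\min\{r\ge0:\ v\in r\conv\cW\}.
\]
If $v$ is $3s$-sparse then $\|v\|_\circ\le\|v\|$. For general $v$, sorting the entries by magnitude and cutting them into blocks of $k$ gives
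\begin{equation}\label{eq:gauge}
\|v\|_\circ\le\|v\|+\|v\|_1/\sqrt k .
\end{equation}

\begin{definition}[Regular distribution]
Let $B\ge1$. A random vector $a\in\R^n$ is \emph{$B$-regular} if its orthogonal projection on each subspace $V$ of dimension $2$ or $3$ has a density $p_V$ with $p_V(z)\le Be^{-\|z\|/B}$, and if moreover $p_V(z)\ge1/B$ whenever $\dim V=2$ and $\|z\|\le1/B$.
\end{definition}

The letters $C,c$ denote positive constants that depend only on $B$ and may change from line to line. For Gaussian and isotropic log-concave rows they are absolute, by the following standard fact.

\begin{fact}\label{fact:lc}
Every isotropic log-concave random vector is $B$-regular for an absolute constant $B$.
\end{fact}

\begin{proof}
Marginals of such a vector are isotropic and log-concave. By \cite[Theorem 5.14]{LV07}, an isotropic log-concave density $p$ in dimension at most $3$ satisfies $p\le C$ everywhere and $p\ge c$ on the ball of radius $1/9$ about the origin. The set $\{p\ge c/2\}$ is convex, contains this ball, and has volume at most $2/c$. Hence it lies in an open ball about the origin of some absolute radius $R$. Log-concavity along rays then gives $p(z)\le C\,2^{-\|z\|/R}$ for $\|z\|\ge R$.
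\end{proof}

\begin{fact}\label{fact:band}
Let $a$ be $B$-regular, let $V$ be a subspace of dimension $2$ or $3$, and let $Z$ be the length of the projection of $a$ on $V$. For every unit vector $u\in V$ and every $r>0$,
\[
\E\big[e^{Z/(2B)}\,\I(|\ip au|\le rZ)\big]\le Cr .
\]
\end{fact}

\begin{proof}
The expectation is at most $\int_VBe^{-\|z\|/(2B)}\I(|\ip zu|\le r\|z\|)\,dz$. In polar coordinates, the radial integral is a constant. The band $\{\theta:|\ip\theta u|\le r\}$ covers at most a fraction $r$ of the unit sphere of $V$.
\end{proof}

\subsection{1-Bit Compressed Sensing and the BIHT Algorithm}

The rows $a_1,\dots,a_m$ of $A$ are independent copies of a $B$-regular vector $a$. We call $A$ \emph{Gaussian} if $a$ is standard normal. For $x,y\in\R^n$, the set of \emph{mismatches} is
\[
M(x,y)=\{i:\ \sgn\ip{a_i}x\ne\sgn\ip{a_i}y\}.
\]
Define
\begin{equation}\label{eq:h}
h(x,y)=\frac1{2m}A^{T}\big(\sgn(Ax)-\sgn(Ay)\big)=-\frac1m\sum_{i\in M(x,y)}\sgn(\ip{a_i}y)\,a_i,
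\qquad \bar h(x,y)=\E\,h(x,y).
\end{equation}
Both functions are additive: $h(x,z)=h(x,y)+h(y,z)$, and likewise for $\bar h$. For Gaussian $A$ and unit vectors $x,y$, the identity $\E[a\sgn\ip ax]=\sqrt{2/\pi}\,x$ gives
\begin{equation}\label{eq:gaussmean}
\sqrt{2\pi}\;\bar h(x,y)=x-y .
\end{equation}

The next definition lets us treat exact and inexact measurements together.

\begin{definition}[$\delta$-observation]
Let $b\in\{\pm1\}^m$ and let $L\ge0$ be an integer. The pair $(b,L)$ is a \emph{$\delta$-observation} of $x$ if $L\le\delta m$ and $b$ differs from $\sgn(A(x+v))$ in at most $L$ entries, for some $v\in\R^n$ with $\|v\|+\|v\|_1/\sqrt k\le\delta$.
\end{definition}

The vector $v$ and the flipped entries may depend on $A$ and $x$ in any way. The noiseless pair $(\sgn(Ax),0)$ is a $\delta$-observation of $x$ for every $\delta$.

Given $(b,L)$ and a vector $y$, consider the indices $i$ with $b_i\ne\sgn\ip{a_i}y$. Discard the $L$ of them with the largest values of $|\ip{a_i}y|$, or all of them if there are fewer than $L$. Ties are broken arbitrarily. If $K$ is the set that remains, put
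\begin{equation}\label{eq:hhat}
\hat h_L(b,y)=\frac1m\sum_{i\in K}b_ia_i=-\frac1m\sum_{i\in K}\sgn(\ip{a_i}y)\,a_i .
\end{equation}

\begin{algo}[Normalized BIHT with trimming]\label{alg}
The inputs are $A$, $(b,L)$, the level $s$, a step size $\eta>0$, and a starting point $\xh0\in\cS_s$. For $t=1,2,\dots$, compute
\[
\tilde x^{(t)}=\xh{t-1}+\eta\,\hat h_L(b,\xh{t-1}),
\qquad
\xh t=\frac{\T_s(\tilde x^{(t)})}{\|\T_s(\tilde x^{(t)})\|}.
\]
If $\tilde x^{(t)}=0$, set $\xh t=\xh{t-1}$.
\end{algo}

With $L=0$, $s=k$ and $\eta=\sqrt{2\pi}$, this is exactly the algorithm of \cite{MM24}. An iteration takes $O(mn)$ arithmetic operations.

\section{Main Results and Techniques}\label{sec:main}

\subsection{BIHT Convergence Theorems}

Recall $\mall$ and $\mone$ from \eqref{eq:m}.

\begin{theorem}\label{thm:main}
There are absolute constants $C\ge1\ge c>0$ with the following property. Let $\eps,\rho\in(0,1)$, let $A$ be Gaussian, and run Algorithm~\ref{alg} with $s=k$ and $\eta=\sqrt{2\pi}$.
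\begin{enumerate}
\item[(a)] If $m\ge C\mall(k,\eps)$, then with probability at least $1-\rho$ the following holds. For every $x\in\cS_k$, every $c\eps$-observation of $x$, every starting point and every $t\ge0$,
\[
\|x-\xh t\|\le 2^{2^{-t}}\eps^{1-2^{-t}} .
\]
\item[(b)] Fix $x\in\cS_k$. If $m\ge C\mone(k,\eps)$, then with probability at least $1-\rho$ the following holds. For every $c\eps$-observation of $x$, every starting point and every $t\ge0$,
\[
\|x-\xh t\|\le 2^{(2/3)^t}\eps^{1-(2/3)^t} .
\]
\end{enumerate}
\end{theorem}

For the noiseless observation, part (a) is the main theorem of \cite{MM24} with the factor $\sqrt{\log(2e/\eps)}$ removed from the hypothesis. Applying it at all scales gives a guarantee for every unit vector. Write
\[
\tail_k(x)=\|x-\T_kx\|+\|x-\T_kx\|_1/\sqrt k .
\]

\begin{corollary}\label{cor:stable}
There is an absolute constant $C$ such that, in the setting of Theorem~\ref{thm:main}, if $m\ge C\mall(k,\eps)$ then with probability at least $1-\rho$ the following holds. For every unit vector $x\in\R^n$, every $L\ge0$, every $b$ that differs from $\sgn(Ax)$ in at most $L$ entries, every starting point, and every $t\ge0$ with $2^t\ge\log(2/\eps)$,
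\[
\|x-\xh t\|\le C\Big(\eps+\frac Lm+\tail_k(x)\Big).
\]
\end{corollary}

Let $\varsigma=\|x-\T_kx\|_1/\sqrt k$. Since $\tail_{2k}(x)\le2\varsigma$, running the algorithm at sparsity $2k$ gives the model error $O(\varsigma)$ announced in the introduction.

\begin{theorem}\label{thm:regular}
For each $B\ge1$ there are constants $C,c,\eta>0$, $q\in(0,1)$ and an integer $C'\ge1$ with the following property. Let the rows of $A$ be i.i.d.\ and $B$-regular. Run Algorithm~\ref{alg} with $s=\min\{n,C'k\}$, step size $\eta$, and starting point
\[
\xh0=\frac{\T_s(z_0)}{\|\T_s(z_0)\|},\qquad z_0=\hat h_L(b,e_1)+\hat h_L(b,-e_1).
\]
Then both parts of Theorem~\ref{thm:main} hold for this starting point, with the error bound replaced by
\[
\|x-\xh t\|\le\max\{\eps,\ \sqrt2\,q^t\}.
\]
\end{theorem}

Here $e_1$ is the first standard basis vector. When $L=0$, we have $z_0=A^Tb/m$ almost surely. The algorithm needs to know $B$ but not the distribution of the rows. By Fact~\ref{fact:lc}, one choice of parameters serves all isotropic log-concave distributions.

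\subsection{Matching Lower Bounds}

A \emph{decoder} is any measurable function of $(A,b)$ with values in $\R^n$. It \emph{recovers} $x$ if its value at $(A,\sgn(Ax))$ is within distance $\eps$ of $x$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following hold for all $2\le k\le n$, $0<\eps\le1/10$ and $0<\rho\le1/4$.
\begin{enumerate}
\item[(a)] Let $A$ be Gaussian. If some decoder recovers all $x\in\cS_k$ simultaneously with probability at least $1-\rho$, then $m\ge c\,\mall(k,\eps)$.
\item[(b)] Let $A$ be Gaussian. If some decoder recovers each fixed $x\in\cS_k$ with probability at least $1-\rho$, then $m\ge c\,\mone(k,\eps)$.
\item[(c)] For every matrix $A\in\R^{m\times n}$ there are $x,y\in\cS_k$ with $\|x-y\|>2\eps$ and $|M(x,y)|\le\eps m$. Hence no decoder guarantees error $\eps$ against $\lfloor\eps m\rfloor$ sign flips.
\end{enumerate}
\end{theorem}

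The case $k=1$ is excluded because $\cS_1$ is finite, so exact recovery is possible.

\subsection{Technical Overview}

\subsubsection{The Restricted Approximate Invertibility Condition}

All of the upper bounds come from one estimate.

\begin{theorem}\label{thm:raic}
Let the rows of $A$ be i.i.d.\ and $B$-regular, and let $\delta,\rho\in(0,1)$. There is a constant $C_0\ge1$, depending only on $B$, for which the inequality
\begin{equation}\label{eq:raic}
\|\hat h_L(b,y)-\bar h(x,y)\|_*\le C_0\,\delta^{1-\gamma}\big(\|x-y\|+\delta\big)^\gamma
\end{equation}
holds in each of the following senses.
\begin{enumerate}
\item[(a)] If $m\ge4\mall(s,\delta)$, then with probability at least $1-\rho$ it holds with $\gamma=1/2$ for all $x,y\in\cS_s$ and all $\delta$-observations $(b,L)$ of $x$.
\item[(b)] Fix $x\in\cS_s$. If $m\ge\mone(s,\delta)$, then with probability at least $1-\rho$ it holds with $\gamma=2/3$ for all $y\in\cS_s$ and all $\delta$-observations $(b,L)$ of $x$.
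\end{enumerate}
\end{theorem}

\subsubsection{Comparison with the Earlier Condition}

Take a Gaussian matrix, $s=k$ and the noiseless observation. By \eqref{eq:gaussmean}, part (a) gives
\begin{equation}\label{eq:oldraic}
\|(x-y)-\eta\,h(x,y)\|_*\le C\sqrt{\delta\|x-y\|}+C\delta,\qquad\eta=\sqrt{2\pi}.
\end{equation}
This implies the RAIC of \cite{MM24}. Every deterministic consequence of that condition therefore holds with $O(\mall)$ measurements.

For other distributions, \eqref{eq:oldraic} can fail for every $\eta$. Putting $y=-x$ and pairing with $x$ shows that it forces $\eta\|Ax\|_1/m=2+O(\sqrt\delta)$. If the entries of $A$ are independent and uniform on $[-\sqrt3,\sqrt3]$, then $\|Ax\|_1/m$ tends to $\sqrt3/2$ at $x=e_1$ and to $\sqrt6/3$ at $x=(e_1+e_2)/\sqrt2$. This is why \eqref{eq:raic} is centered at $\bar h$, and why Theorem~\ref{thm:regular} needs its own contraction argument.

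\subsubsection{Outline of the Proof of Theorem~\ref{thm:raic}}

Fix a center $u$ and a radius $2^j\delta$, and cover the sparse unit vectors in that ball by a $\delta$-net. The deviation in \eqref{eq:raic} has three sources.
\begin{enumerate}
\item[(a)] Between $u$ and a net point, it is bounded by Bernstein's inequality.
\item[(b)] Between a net point and its neighbors, it is bounded by the hinge sum \eqref{eq:hingeintro} with $\lambda=0$.
\item[(c)] The effect of flipped and discarded signs is bounded by the hinge sum at $u$, with $\lambda$ proportional to $j$.
\end{enumerate}
The logarithm of the size of the net is $O(D+sj)$, which does not involve $\delta$. Taking $u=x$ gives part (b) of the theorem. For part (a), a union bound over centers adds the term $s\log(1/\delta)$.

\section{Proof of the Main Results---BIHT Convergence}\label{sec:proof}

\subsection{Intermediate Results}

We need three lemmas, which are proved in Section~\ref{sec:lemmas}. The first is essentially \cite[Lemma 4.1]{MM24}.

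\begin{lemma}\label{lem:four}
Let $x\in\cS_k$ and $z\in\R^n$. Let $y^+=\T_kz/\|\T_kz\|$, or any unit vector if $z=0$. Then $\|y^+-x\|\le4\|z-x\|_*$.
\end{lemma}

The other two replace \eqref{eq:gaussmean} and Lemma~\ref{lem:four} when the rows are not Gaussian.

\begin{lemma}\label{lem:mean}
Let $\kappa=1/(3B^4)$. There is a constant $C_1$, depending only on $B$, such that all unit vectors $x,y$ satisfy
\[
\|\bar h(x,y)\|\le C_1\|x-y\|,\qquad \ip{\bar h(x,y)}x\ge\kappa\|x-y\|^2,\qquad\ip{\bar h(x,y)}y\le0 .
\]
\end{lemma}

\begin{lemma}\label{lem:contract}
Let $0<\kappa\le1\le\Lambda$, $\eta=\kappa/(8\Lambda^2)$ and $\nu=\eta\kappa/8$. Assume that $s=n$ or $k\le\nu^2(s-k)$. Let $x\in\cS_k$ and $y\in\cS_s$, put $d=\|x-y\|$, and let $d\le\bar d\le\sqrt2$. Suppose that $p\in\R^n$ satisfies
\begin{equation}\label{eq:phyp}
\ip py\le0,\qquad\|p\|_*\le\Lambda\bar d,\qquad\big\langle p,\,x-\ip xy\,y\big\rangle\ge\kappa d^2-\kappa\bar d^{\,2}/16 .
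\end{equation}
Then $y^+=\T_s(y+\eta p)/\|\T_s(y+\eta p)\|$ is well defined, and $\|y^+-x\|^2\le(1-\eta\kappa)\bar d^{\,2}$.
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:regular} and Corollary~\ref{cor:stable}}

We first rescale Theorem~\ref{thm:raic}. Given $\sigma\in(0,1]$, put $c=(\sigma/(2C_0))^3$ and $\delta=c\eps$. Then \eqref{eq:raic} implies
\begin{equation}\label{eq:scaled}
\|\hat h_L(b,y)-\bar h(x,y)\|_*\le\sigma\,\eps^{1-\gamma}\max\{\|x-y\|,\eps\}^\gamma\le\sigma\max\{\|x-y\|,\eps\}.
\end{equation}
Moreover,
\[
\mall(s,c\eps)\le\frac sk\cdot\frac{\log(e/c)}c\,\mall(k,\eps),\qquad \mone(s,c\eps)\le\frac s{ck}\,\mone(k,\eps).
\]
Suppose that $\sigma$ is a constant, $s/k$ is bounded, and $C$ is large enough. Then the hypotheses on $m$ in parts (a) and (b) of Theorem~\ref{thm:main} give \eqref{eq:scaled} with probability at least $1-\rho$, with $\gamma=1/2$ and $\gamma=2/3$ respectively. We work on this event and write $d_t=\|x-\xh t\|$.

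\begin{proof}[Proof (Theorem~\ref{thm:main})]
Take $\sigma=1/(4\eta)$. By \eqref{eq:gaussmean},
\[
\tilde x^{(t)}-x=\eta\big(\hat h_L(b,\xh{t-1})-\bar h(x,\xh{t-1})\big).
\]
Lemma~\ref{lem:four} and \eqref{eq:scaled} give $d_t\le\eps^{1-\gamma}\max\{d_{t-1},\eps\}^\gamma$. Since $d_0\le2$, induction yields $d_t\le\eps(2/\eps)^{\gamma^t}$. This is the claimed bound in both parts.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:stable})]
For each $i\ge0$ with $\eps_i=2^i\eps<1$, apply Theorem~\ref{thm:main}(a) with error $\eps_i$ and failure probability $2^{-i-1}\rho$. The value of $\mall$ for these parameters is at most twice the original one. So all these conclusions hold together with probability at least $1-\rho$.

Let $c$ be the constant of Theorem~\ref{thm:main} and put $\omega=\eps+(L/m+2\tail_k(x))/c$. If $\omega\ge1/2$, the error is at most $2\le4\omega$. Otherwise $\|\T_kx\|\ge1/2$, and there is an $i$ with $\omega\le\eps_i<2\omega<1$. Set
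\[
x'=\frac{\T_kx}{\|\T_kx\|},\qquad v=\frac{x-\T_kx}{\|\T_kx\|}.
\]
Then $\sgn(Ax)=\sgn(A(x'+v))$, so $(b,L)$ is a $c\eps_i$-observation of $x'$. For the stated values of $t$ we get $\|x'-\xh t\|\le e\,\eps_i\le2e\,\omega$. Finally, $\|x-x'\|\le2\tail_k(x)$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:regular})]
Take $\kappa$ and $C_1$ from Lemma~\ref{lem:mean}, and put $\Lambda=C_1+1$ and $\sigma=\kappa/16$. Take $\eta$ and $\nu$ from Lemma~\ref{lem:contract}, and put $C'=1+\lceil\nu^{-2}\rceil$ and $q=\sqrt{1-\eta\kappa}$.

\emph{The starting point.} We have $\bar h(x,e_1)+\bar h(x,-e_1)=\E[a\sgn\ip ax]=\bar h(x,-x)$. By \eqref{eq:scaled}, $\|z_0-\bar h(x,-x)\|_*\le4\sigma$. Lemma~\ref{lem:mean} then gives $\ip{z_0}x\ge3\kappa$ and $\|z_0\|_*\le2\Lambda$. If $s=n$, thresholding removes nothing. Otherwise each removed entry has magnitude at most $2\Lambda/\sqrt s$. As $\|x\|_1\le\sqrt k$,
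\[
\ip{\T_sz_0}x\ge3\kappa-2\Lambda\sqrt{k/s}\ge3\kappa-2\Lambda\nu>0 .
\]
In both cases $\xh0$ is well defined and $d_0\le\sqrt2$.

\emph{One iteration.} Let $y=\xh{t-1}$ and assume $d=d_{t-1}\le\sqrt2$, so that $\ip xy\ge0$. We verify \eqref{eq:phyp} for $p=\hat h_L(b,y)$ and $\bar d=\max\{d,\eps\}$. The first condition is clear from \eqref{eq:hhat}. The second follows from \eqref{eq:scaled} and Lemma~\ref{lem:mean}. For the third, the vector $w=x-\ip xy\,y$ is $2s$-sparse with $\|w\|\le d$, and Lemma~\ref{lem:mean} gives $\ip{\bar h(x,y)}w\ge\kappa d^2$. Hence $\ip pw\ge\kappa d^2-\sigma\bar d\,d$, as required.

Lemma~\ref{lem:contract} now gives $d_t\le q\max\{d_{t-1},\eps\}\le\sqrt2$. The theorem follows by induction.
\end{proof}

\subsection{Proof of the Intermediate Lemmas}\label{sec:lemmas}

\begin{proof}[Proof (Lemma~\ref{lem:four})]
Let $J=\supp x\cup\supp\T_kz$. The vector $\T_kz$ is a nearest $k$-sparse vector to $z_J$, so
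\[
\|\T_kz-x\|\le2\|z_J-x\|\le2\|z-x\|_* .
\]
The vector $y^+$ is a nearest unit vector to $\T_kz$, so $\|y^+-x\|\le2\|\T_kz-x\|$.
\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:mean})]
Let $d=\|x-y\|$, and let $\mathcal E$ be the event that $\sgn\ip ax\ne\sgn\ip ay$. Given a unit vector $w$, choose $V$ in Fact~\ref{fact:band} to contain $x,y,w$. On $\mathcal E$ we have $|\ip ax|\le|\ip a{x-y}|\le dZ$. Therefore
\[
\ip{\bar h(x,y)}w\le\E\big[Z\,\I(|\ip ax|\le dZ)\big]\le C_1d .
\]
By \eqref{eq:h}, $\ip{\bar h(x,y)}y=-\E[|\ip ay|\,\I(\mathcal E)]\le0$ and $\ip{\bar h(x,y)}x=\E[|\ip ax|\,\I(\mathcal E)]$. Let $\theta$ be the angle between $x$ and $y$. In a plane containing $x$ and $y$, the event $\mathcal E$ consists of two wedges of angle $\theta$, each with one side orthogonal to $x$. The lower bound on the density gives
\[
\ip{\bar h(x,y)}x\ge\frac2B\int_0^{1/B}r^2\,dr\int_0^\theta\sin\phi\,d\phi=\frac{2(1-\cos\theta)}{3B^4}=\kappa d^2 .\qedhere
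\]
\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:contract})]
Let $J_0$ be the set of $s$ coordinates kept by $\T_s(y+\eta p)$, and let $J=J_0\cup\supp x\cup\supp y$. Replacing $p$ by $p_J$ preserves \eqref{eq:phyp}, and $J_0$ still indexes $s$ largest entries. So we may assume that $\|p\|\le\Lambda\bar d$.

Put $z=y+\eta p$ and $\alpha=\ip zy=1+\eta\ip py$. Then $\alpha\in[1/2,1]$ and $\|z\|\ge\alpha$, so $z\neq0$. Let $z'=z/\|z\|$ and $d'=\|z'-x\|$. We have
\[
\|z-x\|^2=(\|z\|-1)^2+\|z\|\,d'^2\ge\alpha d'^2 .
\]
Using $\ip xy=1-d^2/2$ and then \eqref{eq:phyp},
\[
\|z-x\|^2-\alpha d^2=-2\eta\big\langle p,\,x-\ip xy\,y\big\rangle+\eta^2\|p\|^2\le-2\eta\kappa d^2+\tfrac14\eta\kappa\bar d^{\,2}.
\]
Dividing by $\alpha\in[1/2,1]$ gives
\begin{equation}\label{eq:dprime}
d'^2\le(1-2\eta\kappa)d^2+\tfrac12\eta\kappa\bar d^{\,2}\le\big(1-\tfrac32\eta\kappa\big)\bar d^{\,2}.
\end{equation}

It remains to account for thresholding. Let $O=\supp x\setminus J_0$. We claim that $\|z'_O\|\le\nu d'$. This is trivial if $s=n$. Otherwise $J_0\setminus\supp x$ has at least $s-k$ elements, and the entries of $z'$ on it are at least as large in magnitude as those on $O$. Thus
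\[
\|z'_O\|^2\le\frac k{s-k}\|z'_{J_0\setminus\supp x}\|^2\le\nu^2d'^2 .
\]
It follows that $\|x_O\|\le\|z'_O\|+d'\le2d'$, and so
\[
\ip{z'_{J_0}}x=1-\tfrac12d'^2-\ip{z'_O}{x_O}\ge1-\tfrac12(1+4\nu)d'^2\ge1-\tfrac12(1-\eta\kappa)\bar d^{\,2},
\]
where we used \eqref{eq:dprime} and $4\nu=\eta\kappa/2$. The right side is positive and $\|z'_{J_0}\|\le1$. Hence the same lower bound holds for $\ip{y^+}x=1-\frac12\|y^+-x\|^2$.
\end{proof}

\section{Outlook}\label{sec:outlook}

For Gaussian matrices, the number of measurements in 1-bit compressed sensing is now known up to a constant factor, and BIHT attains it. We have not tried to optimize the constant. Our lower bounds on $m$ concern Gaussian matrices only. For a freely designed matrix, the optimal number for uniform recovery lies between $k\log\frac nk+\frac k\eps$ and $\frac k\eps\log\frac{en}{k\eps}$, and we do not know where. We also do not know whether Theorem~\ref{thm:regular} holds with $s=k$, or whether a comparably simple iteration attains error $O(\eps+\tau)$ without a bound on $\tau$ as input.

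\begin{thebibliography}{99}\small
\bibitem{ABK17} J.~Acharya, A.~Bhattacharyya, P.~Kamath. Improved bounds for universal one-bit compressive sensing. \emph{ISIT}, 2017.
\bibitem{APZ19} B.~Aubin, W.~Perkins, L.~Zdeborov\'a. Storage capacity in symmetric binary perceptrons. \emph{J. Phys. A} 52, 2019.
\bibitem{ABHZ16} P.~Awasthi, M.-F.~Balcan, N.~Haghtalab, H.~Zhang. Learning and 1-bit compressed sensing under asymmetric noise. \emph{COLT}, 2016.
\bibitem{ABL17} P.~Awasthi, M.-F.~Balcan, P.~M.~Long. The power of localization for efficiently learning linear separators with noise. \emph{J. ACM} 63(6), 2017.
\bibitem{BL13} M.-F.~Balcan, P.~M.~Long. Active and passive learning of linear separators under log-concave distributions. \emph{COLT}, 2013.
\bibitem{BLM13} S.~Boucheron, G.~Lugosi, P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BB08} P.~Boufounos, R.~Baraniuk. 1-bit compressive sensing. \emph{CISS}, 2008.
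\bibitem{CM26} J.~Chen, A.~Maleki. Instance optimal sparse recovery from nonlinear observations: a unified framework. arXiv:2609.02120, 2026.
\bibitem{CMY26} J.~Chen, A.~Mazumdar, M.~Yuan. Near-optimal lower bounds on one-bit compressed sensing of approximately sparse signals. arXiv:2607.06750, 2026.
\bibitem{CY24} J.~Chen, M.~Yuan. Optimal quantized compressed sensing via projected gradient descent. arXiv:2407.04951, 2024.
\bibitem{DKTZ20} I.~Diakonikolas, V.~Kontonis, C.~Tzamos, N.~Zarifis. Learning halfspaces with Massart noise under structured distributions. \emph{COLT}, 2020.
\bibitem{DM21} S.~Dirksen, S.~Mendelson. Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing. \emph{J. Eur. Math. Soc.} 23, 2021.
\bibitem{FJPY21} M.~P.~Friedlander, H.~Jeong, Y.~Plan, \"O.~Y{\i}lmaz. NBIHT: an efficient algorithm for 1-bit compressed sensing with optimal error decay rate. \emph{IEEE Trans. Inf. Theory} 68(2), 2021.
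\bibitem{JLBB13} L.~Jacques, J.~N.~Laska, P.~T.~Boufounos, R.~G.~Baraniuk. Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. \emph{IEEE Trans. Inf. Theory} 59(4), 2013.
\bibitem{JTK14} P.~Jain, A.~Tewari, P.~Kar. On iterative hard thresholding methods for high-dimensional M-estimation. \emph{NeurIPS}, 2014.
\bibitem{Long95} P.~M.~Long. On the sample complexity of PAC learning half-spaces against the uniform distribution. \emph{IEEE Trans. Neural Networks} 6(6), 1995.
\bibitem{Long03} P.~M.~Long. An upper bound on the sample complexity of PAC-learning halfspaces with respect to the uniform distribution. \emph{Inf. Process. Lett.} 87(5), 2003.
\bibitem{LV07} L.~Lov\'asz, S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30(3), 2007.
\bibitem{MM24} N.~Matsumoto, A.~Mazumdar. Binary iterative hard thresholding converges with optimal number of measurements for 1-bit compressed sensing. \emph{J. ACM}, 2024. arXiv:2207.03427. Preliminary version in \emph{FOCS}, 2022.
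\bibitem{MM24r} N.~Matsumoto, A.~Mazumdar. Robust 1-bit compressed sensing with iterative hard thresholding. \emph{SODA}, 2024. arXiv:2310.08019.
\bibitem{MMu26} A.~Mazumdar, P.~Mukherjee. On the role of normalization in binary iterative hard thresholding for 1-bit compressed sensing. arXiv:2607.15530, 2026.
\bibitem{OR15} S.~Oymak, B.~Recht. Near-optimal bounds for binary embeddings of arbitrary sets. arXiv:1512.04433, 2015.
\bibitem{PV13} Y.~Plan, R.~Vershynin. One-bit compressed sensing by linear programming. \emph{Comm. Pure Appl. Math.} 66(8), 2013.
\bibitem{SL18} J.~Shen, P.~Li. A tight bound of hard thresholding. \emph{J. Mach. Learn. Res.} 18, 2018.
\bibitem{SZ21} J.~Shen, C.~Zhang. Attribute-efficient learning of halfspaces with malicious noise: near-optimal label complexity and noise tolerance. \emph{ALT}, 2021.
\bibitem{YYO12} M.~Yan, Y.~Yang, S.~Osher. Robust 1-bit compressive sensing using adaptive outlier pursuit. \emph{IEEE Trans. Signal Process.} 60(7), 2012.
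\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:raic}}\label{app:raic}

Write $\Delta(x,y)=h(x,y)-\bar h(x,y)$. For a unit vector $u$, a radius $r>0$ and an offset $\lambda\ge0$, define the hinge sum
\[
H(u,r,\lambda)=\sup_{w\in\cW}\frac1m\sum_{i=1}^m\Big(|\ip{a_i}w|-\lambda-\frac{|\ip{a_i}u|}r\Big)_+ .
\]
Randomness enters only through the next two lemmas, which are proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:pair}
Fix $r,\zeta>0$ and unit vectors $u,u'$ with $\|u-u'\|\le r$. With probability at least $1-e^{-\zeta}$,
\[
\|\Delta(u,u')\|_*\le C\Big(\sqrt{\frac{r(D+\zeta)}m}+\frac{D+\zeta}m\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:hinge}
Fix $r,\zeta>0$, $\lambda\ge0$ and a unit vector $u$. With probability at least $1-e^{-\zeta}$,
\[
H(u,r,\lambda)\le C\Big(re^{-\lambda/(4B)}+\frac{D+\zeta}m\Big).
\]
\end{lemma}

\subsection{Mismatches and trimming}

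The following deterministic lemma is the central step.

\begin{lemma}\label{lem:det}
Let $u$ be a unit vector, let $R>0$, and let $x,y\in\R^n$ satisfy $\|x-u\|_\circ\le R$ and $\|y-u\|_\circ\le R$.
\begin{enumerate}
\item[(i)] We have $\|h(x,y)\|_*\le2H(u,4R,0)$.
\item[(ii)] If $b$ differs from $\sgn(Ax)$ in at most $L$ entries, then for every $\lambda\ge0$,
\[
\|\hat h_L(b,y)-h(x,y)\|_*\le7\big(\lambda L/m+H(u,4R,\lambda)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\lambda\ge0$ and abbreviate $H=H(u,4R,\lambda)$ and $M=M(x,y)$. For $I\subseteq[m]$, let
\[
\mu(I)=\sup_{w\in\cW}\frac1m\sum_{i\in I}|\ip{a_i}w| .
\]
For every choice of signs, $\|\frac1m\sum_{i\in I}\pm a_i\|_*\le\mu(I)$. By convexity and homogeneity,
\begin{equation}\label{eq:mu1}
\frac1m\sum_{i\in I}|\ip{a_i}v|\le\|v\|_\circ\,\mu(I)\qquad\text{for all }v\in\R^n .
\end{equation}
By the definition of $H$,
\begin{equation}\label{eq:mu2}
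\mu(I)\le\frac{\lambda|I|}m+\frac1{4Rm}\sum_{i\in I}|\ip{a_i}u|+H .
\end{equation}

Let $i\in M$. The sign of $\ip{a_i}u$ differs from that of $\ip{a_i}x$ or that of $\ip{a_i}y$. Hence
\[
|\ip{a_i}u|\le|\ip{a_i}{u-x}|+|\ip{a_i}{u-y}| .
\]
For $I\subseteq M$, \eqref{eq:mu1} now shows that the middle term of \eqref{eq:mu2} is at most $\mu(I)/2$. Therefore
\begin{equation}\label{eq:mu3}
\mu(I)\le2\lambda|I|/m+2H\qquad\text{for all }I\subseteq M .
\end{equation}
Taking $I=M$ and $\lambda=0$ proves (i).

For (ii), let $K$ be the set in \eqref{eq:hhat} and let $F=K\setminus M$. Comparing \eqref{eq:h} with \eqref{eq:hhat} gives
\[
\|\hat h_L(b,y)-h(x,y)\|_*\le\mu(M\setminus K)+\mu(F).
\]
Call $i$ \emph{flipped} if $b_i\ne\sgn\ip{a_i}x$. Every index in $M\setminus K$ is flipped or discarded. So $|M\setminus K|\le2L$, and \eqref{eq:mu3} gives $\mu(M\setminus K)\le4\lambda L/m+2H$.

Suppose that $F$ is not empty. Then exactly $L$ indices were discarded. Every index in $F$ is flipped and was not discarded, so at most $L-|F|$ discarded indices are flipped. Hence there is a set $F'$ of $|F|$ discarded indices that are not flipped, and $F'\subseteq M$. By the trimming rule and \eqref{eq:mu1},
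\[
\frac1m\sum_{i\in F}|\ip{a_i}y|\le\frac1m\sum_{i\in F'}|\ip{a_i}y|\le\frac1m\sum_{i\in F'}|\ip{a_i}{x-y}|\le2R\,\mu(F').
\]
Since $\|u-y\|_\circ\le R$, it follows that $\frac1m\sum_{i\in F}|\ip{a_i}u|\le R\,\mu(F)+2R\,\mu(F')$. Insert this in \eqref{eq:mu2} with $I=F$, and apply \eqref{eq:mu3} to $F'$:
\[
\tfrac34\mu(F)\le\lambda L/m+H+\tfrac12\mu(F')\le2(\lambda L/m+H).
\]
Adding the two bounds proves (ii), because $4+\frac83<7$.
\end{proof}

\subsection{All scales around one center}

\begin{lemma}\label{lem:local}
Fix $u\in\cS_s$ and $\delta,\zeta>0$ with $m\delta\ge D+\zeta$. With probability at least $1-e^{-\zeta}$, the following holds for every integer $j\ge0$. If $x,y\in\cS_s$ are within distance $2^j\delta$ of $u$, and $(b,L)$ is a $\delta$-observation of $x$, then
\[
\|\hat h_L(b,y)-\bar h(x,y)\|_*\le C\delta\sqrt{2^j\omega_j},\qquad\text{where }\ \omega_j=1+\frac{sj}{m\delta}.
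\]
\end{lemma}

\begin{proof}
Since $m\delta\ge s$, we have $\omega_j\le1+j\le2^j$. Hence $\omega_j\le\sqrt{2^j\omega_j}$.

Let $\cN_j$ be a $\delta$-net of the set $\{y\in\cS_s:\|y-u\|\le2^j\delta\}$, contained in that set. The volume bound on each support lets us take $|\cN_j|\le\binom ns(1+2^{j+1})^s$, so that $\log|\cN_j|\le3D+sj$. Put $\zeta_j=\zeta+\log|\cN_j|+j+2$. Then
\[
D+\zeta_j\le\zeta+6D+2sj\le6m\delta\,\omega_j .
\]
Apply Lemmas~\ref{lem:pair} and~\ref{lem:hinge} with $\zeta_j$ in place of $\zeta$. Outside an event of probability $(2|\cN_j|+1)e^{-\zeta_j}\le3e^{-\zeta-j-2}$, all $u'\in\cN_j$ satisfy
\begin{equation}\label{eq:events}
\|\Delta(u,u')\|_*\le C\delta\sqrt{2^j\omega_j},\qquad H(u',8\delta,0)\le C\delta\omega_j,\qquad H(u,2^{j+3}\delta,4Bj)\le C\delta\omega_j .
\end{equation}
The last bound uses $2^je^{-j}\le1$. The failure probabilities sum over $j\ge0$ to less than $e^{-\zeta}$. Assume from now on that \eqref{eq:events} holds for every $j$.

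Let $x,y,b,L$ be as in the statement. By \eqref{eq:gauge}, there is a vector $x'$ with $\|x'-x\|_\circ\le\delta$ such that $b$ differs from $\sgn(Ax')$ in at most $L\le\delta m$ entries. Choose $u_x,u_y\in\cN_j$ within distance $\delta$ of $x$ and $y$ respectively. By additivity,
\begin{align*}
\hat h_L(b,y)-\bar h(x,y)={}&\big[\hat h_L(b,y)-h(x',y)\big]+\big[h(x',u_x)+h(u_y,y)\big]\\
&+\big[\Delta(u,u_y)-\Delta(u,u_x)\big]+\big[\bar h(u_x,x)+\bar h(y,u_y)\big].
\end{align*}
We bound the norm $\|\cdot\|_*$ of each bracket, using \eqref{eq:events}.
\begin{itemize}
\item The first is at most $C\delta(j+\omega_j)$, by Lemma~\ref{lem:det}(ii) with center $u$, $R=2^{j+1}\delta$ and $\lambda=4Bj$.
\item The second is at most $C\delta\omega_j$, by Lemma~\ref{lem:det}(i) with centers $u_x$ and $u_y$ and $R=2\delta$.
\item The third is at most $C\delta\sqrt{2^j\omega_j}$.
\item The fourth is at most $2C_1\delta$, by Lemma~\ref{lem:mean}.
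\end{itemize}
Since $j\le2\cdot2^{j/2}$, the sum is at most $C\delta\sqrt{2^j\omega_j}$.
\end{proof}

\subsection{Combining the estimates to prove Theorem~\ref{thm:raic}}

\begin{proof}[Proof (Theorem~\ref{thm:raic})]
Given $x,y\in\cS_s$, put $d=\|x-y\|$ and let $j\ge0$ be the least integer with $2^j\delta\ge d+\delta$. Then $2^j\delta\le2(d+\delta)\le6$.

For part (b), apply Lemma~\ref{lem:local} with $u=x$ and $\zeta=\log(1/\rho)$. The resulting bound is at most
\[
C\delta\sqrt{2^j(1+j)}\le C\delta\,2^{2j/3}\le C\delta^{1/3}(d+\delta)^{2/3}.
\]

For part (a), let $\cN\subseteq\cS_s$ be a $\delta$-net of $\cS_s$ with $\log|\cN|\le s\log\frac{3en}{s\delta}$, and put $\zeta=\log(|\cN|/\rho)$. The hypothesis on $m$ gives $m\delta\ge D+\zeta$. So with probability at least $1-\rho$, the conclusion of Lemma~\ref{lem:local} holds at every $u\in\cN$. Choose $u\in\cN$ within distance $\delta$ of $x$. Then both $x$ and $y$ are within $2^j\delta$ of $u$. Also $sj\le s\log_2(6/\delta)\le3s\log(e/\delta)\le m\delta$, so $\omega_j\le2$. The resulting bound is at most $C\delta\,2^{j/2}\le C\sqrt{\delta(d+\delta)}$.
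\end{proof}

\section{Proofs of the concentration inequalities, Lemmas~\ref{lem:pair} and~\ref{lem:hinge}}\label{app:conc}

For each support of size $s'=\min\{3s,n\}$, take a $\frac12$-net, with at most $5^{s'}$ points, of the unit ball on that support. Let $\cW_0\subseteq\cW$ be the union of these nets. The maximum of a linear functional over a ball is at most twice its maximum over a $\frac12$-net. Hence
\begin{equation}\label{eq:W0}
\cW\subseteq\conv(2\cW_0),\qquad\log|\cW_0|\le3s\log(5en/s)\le8D .
\end{equation}

We use Bernstein's inequality in the following form \cite[Theorem 2.10]{BLM13}. Suppose that $\xi_1,\dots,\xi_m$ are independent and $\sum_i\E|\xi_i|^p\le\frac12p!\,v\beta^{p-2}$ for all integers $p\ge2$. Then, for $\zeta'>0$, the sum $\sum_i(\xi_i-\E\xi_i)$ exceeds $\sqrt{2v\zeta'}+\beta\zeta'$ with probability at most $e^{-\zeta'}$.

\begin{proof}[Proof (Lemma~\ref{lem:pair})]
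Fix $w\in\cW_0$ and let $\xi=\frac12\ip aw(\sgn\ip au-\sgn\ip a{u'})$. Choose $V$ in Fact~\ref{fact:band} to contain $u,u',w$. If the two signs differ, then $|\ip au|\le|\ip a{u-u'}|\le rZ$. So $|\xi|\le Z\,\I(|\ip au|\le rZ)$. Since $Z^p\le p!(2B)^pe^{Z/(2B)}$, Fact~\ref{fact:band} gives
\[
\E|\xi|^p\le Cr\,p!\,(2B)^p .
\]
Apply Bernstein's inequality with $v=Cmr$, $\beta=2B$ and $\zeta'=\zeta+8D$, and take a union bound over $\cW_0$. The lemma follows, because $\|\Delta(u,u')\|_*\le2\max_{w\in\cW_0}\ip w{\Delta(u,u')}$ by \eqref{eq:W0}.
\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:hinge})]
The sum that defines $H$ is a convex function of $w$. By \eqref{eq:W0}, its supremum over $\cW$ is at most its maximum over $2\cW_0$. Fix $w\in\cW_0$ and let
\[
\xi=\big(2|\ip aw|-\lambda-|\ip au|/r\big)_+ .
\]
Choose $V$ in Fact~\ref{fact:band} to contain $u$ and $w$. If $\xi>0$, then $|\ip au|\le2rZ$ and $\xi\le2Z-\lambda$. Hence
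\[
\E\,e^{\xi/(4B)}\le1+e^{-\lambda/(4B)}\,\E\big[e^{Z/(2B)}\I(|\ip au|\le2rZ)\big]\le\exp\big(Cre^{-\lambda/(4B)}\big).
\]
By Markov's inequality, a sum of $m$ independent copies of $\xi$ exceeds $4B\big(Cmre^{-\lambda/(4B)}+\zeta+8D\big)$ with probability at most $e^{-\zeta-8D}$. A union bound over $\cW_0$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Sections~\ref{app:l1} and~\ref{app:l2} show that the hypothesis of (b) forces $\eps m\ge c\log(1/\rho)$ and $\eps m\ge ck\log(en/k)$. This proves (b). The hypothesis of (a) implies that of (b), and Section~\ref{app:l3} shows that it also forces $\eps m\ge ck\log(1/\eps)$. Averaging the three bounds proves (a). Part (c) is proved in Section~\ref{app:l1}.

\subsection{The failure probability and sign flips}\label{app:l1}

Let $x_\phi=e_1\cos\phi+e_2\sin\phi\in\cS_k$. Then $\|x_\phi-x_{\phi+3\eps}\|=2\sin(3\eps/2)>2\eps$. Any fixed row separates $x_\phi$ from $x_{\phi+3\eps}$ for at most a fraction $3\eps/\pi$ of the angles $\phi$. Averaging over $\phi$ proves part (c).

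A Gaussian row separates $x_0$ from $x_{3\eps}$ with probability exactly $3\eps/\pi$. So the two vectors have the same measurements with probability $(1-3\eps/\pi)^m\ge e^{-2\eps m}$. In that case the decoder fails on at least one of them. Thus $2\rho\ge e^{-2\eps m}$, and since $\rho\le1/4$,
\begin{equation}\label{eq:lrho}
\eps m\ge\tfrac14\log(1/\rho)\ge\tfrac12\log2 .
\end{equation}

\subsection{The term $k\log(en/k)$}\label{app:l2}

Let $\ell=k-1$ and $Q=2\lfloor(n-1)/\ell\rfloor$, so that $Q\ge\max\{2,n/k\}$. Choose $\ell$ disjoint blocks of $Q/2$ coordinates in $\{2,\dots,n\}$. Consider the unit vectors that have one entry $\pm1/\sqrt\ell$ in each block and vanish elsewhere. They correspond to words of length $\ell$ over $Q$ letters. A Hamming ball of radius $\ell/8$ contains at most $2^{0.55\ell}Q^{\ell/8}\le Q^{3\ell/4}$ words. A greedy choice therefore gives a set $\cV$ of these vectors, any two of which differ in more than $\ell/8$ blocks, with
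\[
\log|\cV|\ge\tfrac\ell4\log Q\ge\tfrac1{24}k\log(en/k).
\]
Distinct elements of $\cV$ are at distance at least $1/2$. So the signals $x_v=(e_1+6\eps v)/\sqrt{1+36\eps^2}$, for $v\in\cV$, lie in $\cS_k$ and are more than $2\eps$ apart.

Let $v$ be uniform on $\cV$ and independent of $A$, and let $b=\sgn(Ax_v)$. The decoder identifies $v$ with probability at least $3/4$. Write $\mathsf H$ for Shannon entropy and $G_i=A_{i1}$. Fano's inequality gives
\[
\tfrac34\log|\cV|-\log2\le\mathsf H(v\mid A)-\mathsf H(v\mid A,b)\le\mathsf H(b\mid A)\le\sum_{i=1}^m\mathsf H(b_i\mid G_i).
\]
The variable $\ip{a_i}v$ is standard normal and independent of $G_i$. Hence, given $G_i$, the bit $b_i$ differs from $\sgn G_i$ with probability at most $\exp(-G_i^2/(72\eps^2))$. A Bernoulli variable with parameter $p$ has entropy at most $2\sqrt p$. Therefore
\[
\mathsf H(b_i\mid G_i)\le\frac2{\sqrt{2\pi}}\int_\R e^{-g^2/(144\eps^2)}\,dg\le17\eps .
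\]
With \eqref{eq:lrho}, we get $\frac34\log|\cV|\le19\eps m$, which is the required bound.

\subsection{The term $k\log(1/\eps)$}\label{app:l3}

Call two vectors of $\cS_k$ a \emph{collision} if they have the same measurements and are more than $2\eps$ apart. No decoder recovers both. It is enough to show that if $\eps m\le ck\log(1/\eps)$, then a collision exists with probability greater than $1/4$.

\paragraph{The case $k=2$.}
Take $N=\lfloor1/\eps\rfloor$ consecutive arcs of length $3\eps$ on the circle $\{x_\phi\}$. They lie in an open half circle, so almost surely each row separates the endpoints of at most one arc. Let $Y$ count the arcs whose endpoints no row separates. Then $\E Y\ge e^{-2\eps m}/(2\eps)$. The events counted by $Y$ are pairwise negatively correlated, because $(1-6\eps/\pi)^m\le(1-3\eps/\pi)^{2m}$. So $\operatorname{Var}Y\le\E Y$. If $\eps m\le\frac14\log(1/\eps)$, Chebyshev's inequality gives
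\[
\Pr(Y=0)\le1/\E Y\le2\sqrt\eps<3/4 .
\]

\paragraph{The case $k\ge3$.}
Let $U$ be the unit sphere in the span of $e_2,\dots,e_k$, and put $r_i=2\eps|G_i|$, where again $G_i=A_{i1}$. Call $u\in U$ \emph{free} if $|\ip{a_i}u|>r_i$ for all $i$. If $u$ is free, then the two vectors
\[
\frac{u\pm2\eps e_1}{\sqrt{1+4\eps^2}}
\]
form a collision. Let $X$ be the normalized measure of the set of free points. We show that $\Pr(X>0)\ge3/8$.

Let $g$ be a standard normal variable independent of $A$, and put $p_i=\Pr(|g|\le r_i\mid G_i)$. Then $p_i\le r_i$. Also, integrating the normal density over $[r_i,r_i+1]$ gives $1-p_i\ge\frac14e^{-r_i^2}$. For $\ell\in\{1,2\}$ it follows that
\[
\E\frac{p_i^\ell}{(1-p_i)^2}\le16(2\eps)^\ell\,\E\big[|G_i|^\ell e^{8\eps^2G_i^2}\big]\le C\eps^\ell .
\]
By Markov's inequality, there is an absolute constant $C_2$ such that with probability at least $3/4$,
\begin{equation}\label{eq:goodG}
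\sum_{i=1}^m\frac{p_i}{(1-p_i)^2}\le C_2m\eps\qquad\text{and}\qquad\sum_{i=1}^m\frac{p_i^2}{(1-p_i)^2}\le C_2m\eps^2 .
\end{equation}
From now on, condition on values of $G_1,\dots,G_m$ that satisfy \eqref{eq:goodG}. Then $\E X=\prod_i(1-p_i)$.

Let $u,u'\in U$ be at angle $\phi\in(0,\pi)$. Let $q_i$ be the probability that both $|\ip{a_i}u|$ and $|\ip{a_i}{u'}|$ are at most $r_i$. Given $\ip{a_i}u$, the variable $\ip{a_i}{u'}$ is normal with standard deviation $\sin\phi$. So it falls in $[-r_i,r_i]$ with probability at most $\Pr(|g|\le r_i/\sin\phi)$. This is at most $p_i/\sin\phi$, by concavity of $r\mapsto\Pr(|g|\le r)$. Thus $q_i\le\min\{p_i^2/\sin\phi,\ p_i\}$, and \eqref{eq:goodG} gives
\[
\frac{\Pr(u\text{ and }u'\text{ are free})}{(\E X)^2}=\prod_{i=1}^m\Big(1+\frac{q_i-p_i^2}{(1-p_i)^2}\Big)\le\exp\Big(C_2m\eps\,\min\Big\{\eps\Big(\frac1{\sin\phi}-1\Big),\,1\Big\}\Big).
\]
For all $z\ge0$ we have $\min\{\eps(e^z-1),1\}\le z/\log(1/\eps)$. This follows from convexity when $z\le\log(1/\eps)$, and is trivial otherwise. Taking $z=\log(1/\sin\phi)$ shows that the ratio above is at most
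\[
(\sin\phi)^{-\beta},\qquad\text{where }\ \beta=\frac{C_2m\eps}{\log(1/\eps)} .
\]

Suppose that $\eps m\le k\log(1/\eps)/(6C_2)$. Then $\beta\le k/6\le(k-2)/2$. The angle between two independent uniform points of $U$ has density proportional to $\sin^{k-3}\phi$. For $\alpha>-1$ let $\Psi(\alpha)=\int_0^\pi\sin^\alpha\phi\,d\phi$. The function
\[
(\alpha+1)\Psi(\alpha)=2\sqrt\pi\;\frac{\Gamma((\alpha+3)/2)}{\Gamma((\alpha+2)/2)}
\]
is increasing, because $\Gamma$ is log-convex. Therefore
\[
\frac{\E X^2}{(\E X)^2}\le\frac{\Psi(k-3-\beta)}{\Psi(k-3)}\le\frac{k-2}{k-2-\beta}\le2 .
\]
By the Cauchy--Schwarz inequality, $X>0$ with conditional probability at least $1/2$. Hence a collision exists with probability at least $\frac34\cdot\frac12>\frac14$. This completes the proof of Theorem~\ref{thm:lower}. \qed

\end{document}
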